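\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\ve{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\claim}[1]{\smallbreak\noindent\underline{Claim #1:}}

\title[Multiplicity of scattering solutions]{The spatial $N$-centre problem: multiplicity of scattering solutions at positive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the collision-free solutions with given positive energy and given asymptotic directions of
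$$
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},\qquad x\in\R^3\setminus\{c_1,\dots,c_N\},
$$
for arbitrary masses $m_i>0$ and arbitrary positions of $N\ge2$ centres. In the Newtonian case $\alpha=1$, any two distinct directions are joined by infinitely many solutions. The same holds for coinciding directions, outside a set of Hausdorff dimension at most one. For $\alpha\in(1,2)$ every pair of directions is attained, by a number of solutions which diverges as $\alpha\to2$. The proofs use Morse theory for a fixed-endpoints problem which reproduces the scattering problem exactly.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A particle attracted by $N$ fixed centres in space moves according to
\begin{equation}\label{main}
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},\qquad x\in\R^3\setminus\Sigma,\quad \Sigma=\{c_1,\dots,c_N\},
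\end{equation}
where the $c_i$ are distinct, $m_i>0$ and $\alpha\in[1,2)$. Newton's law corresponds to $\alpha=1$. The equation reads $\ddot x=\nabla V(x)$, with
$$
V(x)=\sum_{i=1}^N\frac{m_i}{\alpha|x-c_i|^\alpha},
$$
and the energy $H=\frac12|\dot x|^2-V(x)$ is conserved. Given $H>0$ and $\xi^\pm\in\Sp^2$, a \emph{scattering solution from $\xi^-$ to $\xi^+$} is a solution $x:\R\to\R^3\setminus\Sigma$ of energy $H$ such that
$$
|x(t)|\to\infty,\qquad \frac{x(t)}{|x(t)|}\to\xi^\pm\qquad\text{as }t\to\pm\infty .
$$
Scattering solutions are thus collision-free by definition. We count them up to time translation. In the Kepler problem ($N=1$, $\alpha=1$) there is exactly one if $\xi^+\ne\pm\xi^-$. There is none for forward scattering ($\xi^+=-\xi^-$) or for backscattering ($\xi^+=\xi^-$).

In the plane, multiple scattering solutions can be distinguished by their homotopy classes; see \cite{KK}, and \cite{BDP} for zero energy. This device is not available in space. For $\alpha=1$, Knauf \cite{Kna} showed that the spatial scattering solutions are enumerated by the sequence of centres they visit. His theorem requires large $H$, no three centres on a line, and directions outside certain cones. For arbitrary $H>0$ and $\alpha\in[1,2)$, Boscaggin, Bottois and Dambrosio \cite{BBD} found one scattering solution whenever $N\ge2$ and $\xi^+\ne\pm\xi^-$; the zero-energy counterpart is \cite{BDT}. They also asked whether, at least for small $H$, a second solution exists far from the centres. Among related results, Bolotin and Negrini \cite{BN} proved that the topological entropy is positive for $\alpha=1$, $N\ge3$ and $H\ge0$. Chen and Yu \cite{CY} recently constructed symmetric bi-hyperbolic solutions, possibly with one collision, for moving centres.

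Our main result strengthens the theorem of \cite{BBD} both in the number of solutions and in the range of directions. We denote by $k_\alpha$ the largest integer strictly smaller than $\alpha/(2-\alpha)$. Thus $k_\alpha\ge1$ for $\alpha>1$, and $k_\alpha\to\infty$ as $\alpha\to2$.

\begin{theorem}\label{th1}
Let $N\ge2$ and $H>0$.
\begin{itemize}
\item[(i)] If $\alpha=1$ and $\xi^+\ne\xi^-$, there are infinitely many scattering solutions from $\xi^-$ to $\xi^+$.
\item[(ii)] If $\alpha=1$, there is a set $\cN\subset\Sp^2$ of Hausdorff dimension at most one such that, for every $\xi\notin\cN$, there are infinitely many scattering solutions from $\xi$ to $\xi$.
\item[(iii)] If $\alpha\in(1,2)$, then for all $\xi^-,\xi^+\in\Sp^2$ there are at least $k_\alpha$ scattering solutions from $\xi^-$ to $\xi^+$.
\end{itemize}
\end{theorem}

For typical directions the count is more precise.

\begin{theorem}\label{th2}
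Let $N\ge2$ and $H>0$. For almost every $(\xi^-,\xi^+)\in\Sp^2\times\Sp^2$ the following holds.
\begin{itemize}
\item[(i)] If $\alpha=1$, for every $r>0$ there is $C>0$ such that, for all $k\ge1$, at least $N(N-1)^{k-1}$ scattering solutions from $\xi^-$ to $\xi^+$ spend a time at most $Ck$ in the ball $\{|x|<r\}$.
\item[(ii)] If $\alpha\in(1,2)$, there are at least $N+N^2+\dots+N^{k_\alpha}$ scattering solutions from $\xi^-$ to $\xi^+$.
\end{itemize}
\end{theorem}

Notice that $N(N-1)^{k-1}$ is the number of itineraries of length $k$ in the high-energy description of \cite{Kna}. We also obtain the far solution conjectured in \cite{BBD}.

\begin{theorem}\label{th3}
Let $N\ge2$, $\alpha\in[1,2)$ and $\xi^+\ne\pm\xi^-$. There is $c>0$ such that, for all small $H>0$, there are at least two scattering solutions from $\xi^-$ to $\xi^+$, one of which satisfies $\min_t|x(t)|\ge cH^{-1/\alpha}$.
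\end{theorem}

In \cite{BBD,BDT} the entire solution is a limit of arcs joining $R\xi^-$ to $R\xi^+$. Such a limit may merge distinct arcs, and we avoid it. We alter the potential slightly in a distant shell, which acts as a lens and focuses at $R\xi^\pm$ the trajectories with asymptotic direction $\xi^\pm$. For a single value of $R$, scattering solutions then become geodesics with fixed endpoints.

For $\alpha>1$, collisions are excluded through the Morse index, an idea due to Tanaka \cite{Tan} and used in \cite{BDT,BBD}. For $\alpha=1$ we work on the global Kustaanheimo--Stiefel regularization of Bolotin and Negrini \cite{BN}, and apply Serre's argument \cite{Ser} for the existence of infinitely many geodesics. In the backscattering case some of these geodesics hit a centre and retrace their path. We show that time reversal acts with a prescribed sign on their even-dimensional critical groups, whereas the opposite sign occurs in the homology of the path space. The splitting of the index of a symmetric orbit used here is classical; see for instance \cite{HPY}.

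It is natural to expect infinitely many solutions for all $\alpha\in[1,2)$ and all directions, and we fall short of this in two respects. For $\alpha>1$ our lower bounds are finite. For $\alpha=1$ and $\xi^+=\xi^-\in\cN$ we obtain no solution, and we do not know whether $\cN$ can be taken empty.

\subsection{Plan of the paper}
The rest of this section collects notation, some Morse theory, and estimates far from the centres. Section \ref{sec2} constructs the lens. Section \ref{sec3} proves the three theorems, using an analysis of collisions which is carried out in the Appendix.

\subsection{Notation}
We write $B_r(c)$ for open balls, $B_r=B_r(0)$, and
$$
W=2(V+H),\qquad \nu=\sqrt{2H},\qquad \Xi=1+\max_i|c_i| .
$$
For a positive function $U$, a \emph{$U$-trajectory} is a solution of $\ddot x=\frac12\nabla U(x)$ with $|\dot x|^2=U(x)$. Up to parametrization, the $U$-trajectories are the geodesics of the Jacobi metric $U|dx|^2$, and their length is $\int|\dot x|^2dt$. The $W$-trajectories are the solutions of \eqref{main} with energy $H$.

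Homology has rational coefficients, and $\Omega M$ is the based loop space of $M$. By the Bott--Samelson theorem \cite{BS}, if $M$ is homotopy equivalent to a wedge of $n$ two-spheres, then $\Ho_*(\Omega M)$ is the free associative algebra on $n$ generators of degree one.

\subsection{Tools from Morse theory}
Let $M$ be a complete Riemannian manifold, $p\in M$, and $F\subset M$ a point or a circle. On the manifold $\cP$ of $H^1$ paths $\gamma:[0,1]\to M$ from $p$ to $F$, the functional $\mathcal E(\gamma)=\int_0^1|\dot\gamma|^2$ satisfies the Palais--Smale condition. Its critical points are the geodesics orthogonal to $F$. We call $\sqrt{\mathcal E(\gamma)}$ the \emph{level} of $\gamma$. It bounds the length from above, with equality for geodesics. We set $\cP^a=\{\mathcal E\le a^2\}$. The critical groups of an isolated critical point $\gamma$ of level $c$ are $C_k(\gamma)=\Ho_k(\cP^c,\cP^c\setminus\{\gamma\})$. Regular levels are dense, and the following facts are standard \cite{Mil,GM,Cha}.
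\begin{itemize}
\item[(M1)] If $a$ is regular, $\cP^a$ has the homotopy type of a finite complex. If $\Ho_*(\cP)$ is infinite-dimensional, the critical levels are unbounded.
\item[(M2)] Let $a<b$ be regular. If the critical points with level in $(a,b)$ and index at most $k$ are isolated, then they are finitely many and
$$\dim\Ho_k(\cP^b,\cP^a)\le\sum\dim C_k(\gamma),$$
the sum being taken over these points. (The other ones are made nondegenerate, with index still larger than $k$, by the Marino--Prodi perturbation \cite{MP}.) If $(a,b)$ contains just one critical level, consisting of isolated critical points, then inclusions induce an isomorphism $\Ho_*(\cP^b,\cP^a)\cong\bigoplus C_*(\gamma)$.
\item[(M3)] Near an isolated critical point $\gamma$ of index $j$, in suitable coordinates, $\mathcal E$ is the sum of a nondegenerate quadratic form and of a function $f$ on the kernel of the Hessian; moreover $C_k(\gamma)\cong C_{k-j}(f,0)$. The coordinates can be chosen equivariant under a smooth involution which preserves $\mathcal E$ and fixes $\gamma$.
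\end{itemize}
If the nullity is $n\le2$, then $C_k(\gamma)\neq0$ for at most one $k$. Indeed, $C_*(f,0)$ is concentrated in degree $0$ at a minimum and in degree $n$ at a maximum, and otherwise it vanishes in both these degrees.

\subsection{Estimates far from the centres}
From now on $K>\Xi+1$ is a large constant, which we are free to increase. Along $W$-trajectories,
\begin{equation}\label{LJ}
\frac{d^2}{dt^2}\frac{|x|^2}{2}=W+\frac12\,x\cdot\nabla W\ge H\qquad\text{whenever }|x|\ge K .
\end{equation}
A \emph{state} is a pair $z=(y,v)$ with $|v|^2=W(y)$. It is \emph{outgoing} if $|y|\ge K$ and $y\cdot v\ge0$. By \eqref{LJ}, along the trajectory $x(t)$ issuing from an outgoing state $|x|$ increases to infinity. For $R>|y|$ we let $R\,\Theta_R(z)$ be the point where it reaches $\partial B_R$.

\begin{lemma}\label{far}
If $K$ is large, the following holds on the set of outgoing states.
\begin{itemize}
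\item[(i)] As $t\to+\infty$, $x(t)/|x(t)|$ converges locally uniformly to a real analytic map $\Theta(z)$. Moreover $\Theta_R\to\Theta$ in $\mathcal C^1_{\rm loc}$ as $R\to\infty$, and $\sup_{t\ge0}|x\wedge\dot x|$ is locally bounded.
\item[(ii)] For fixed $y$, the map $v/|v|\mapsto\Theta(y,v)$ is within $1/10$ of the identity in the $\mathcal C^1$ norm on the hemisphere $y\cdot v\ge0$. In particular, $\Theta$ is a submersion.
\end{itemize}
\end{lemma}

\begin{proof}
For an outgoing state, $|y+tv|\ge c(|y|+t)$ for $t\ge0$, where $c>0$ depends only on $H$. The potential extends holomorphically to the points $\zeta\in\C^3$ with $|\mathrm{Re}\,\zeta|$ large and $|\mathrm{Im}\,\zeta|\le\frac12|\mathrm{Re}\,\zeta|$. There $|\nabla V|\le C|\zeta|^{-\alpha-1}$ and $|D^2V|\le C|\zeta|^{-\alpha-2}$. Fix a small $\delta>0$ and take complex initial data with $|y'-y|<\delta|y|$ and $|v'-v|<\delta$. Writing $\dot x=v'+e$, the Cauchy problem becomes
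$$
e(t)=\int_0^t\nabla V\Big(y'+sv'+\int_0^se\Big)\,ds .
$$
On the ball of radius $\delta$ in the space of bounded continuous functions on $[0,\infty)$, the right-hand side has norm and Lipschitz constant at most $C|y|^{-\alpha}$. For large $K$ there is therefore a fixed point, holomorphic in $(y',v')$, with $|e|\le C|y|^{-\alpha}$ and $|\dot e|\le C(|y|+t)^{-\alpha-1}$.

It follows that $\dot x(t)$ and $x(t)/t$ converge locally uniformly to a holomorphic function $v_\infty$ of the initial data. By Cauchy's estimates their derivatives converge too, and $|\partial_ve|\le C|y|^{-\alpha}$. On real states $|v_\infty|=\nu$ and $\Theta=v_\infty/\nu$, which gives (ii). If $dx$ denotes the differential of $x(t)$ with respect to $z$, evaluated at the time when $|x|=R$, then
$$
d\Theta_R=\frac1R\Big(dx-\frac{x\cdot dx}{x\cdot\dot x}\,\dot x\Big)\longrightarrow\frac1\nu\big(dv_\infty-(\Theta\cdot dv_\infty)\Theta\big)=d\Theta .
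$$
Finally, $\frac{d}{dt}(x\wedge\dot x)=x\wedge\nabla V=O(|x|^{-\alpha-1})$ is integrable.
\end{proof}

We denote by $\cZ$ the set of outgoing states with $|y|=K$. It is a compact connected four-manifold with boundary. By \eqref{LJ}, a trajectory leaving $B_K$ does so through an interior point of $\cZ$.

The scattering solutions of energy $H$, with all possible directions, form a smooth four-manifold, locally parametrized by these exit states for large $K$. On it the directions $(\xi^-,\xi^+)$ are smooth functions. We call a solution \emph{nondegenerate} if it is a regular point of the resulting map into $\Sp^2\times\Sp^2$. By Sard's theorem, for almost every $(\xi^-,\xi^+)$ all scattering solutions from $\xi^-$ to $\xi^+$ are nondegenerate.

\section{An equivalent fixed-endpoints problem}\label{sec2}

Throughout this section $\xi^-,\xi^+\in\Sp^2$ are arbitrary.

\begin{theorem}\label{lens}
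There exist $\rho>K$ and, for all large $R$, smooth functions $W_R\ge\nu^2$ on $\R^3\setminus\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] $W_R-W$ is supported in the shell $\rho\le|x|\le\rho+1$, and tends to zero in $\mathcal C^1$ as $R\to\infty$.
\item[(ii)] Let $R\,\widetilde\Theta_R(z)$ be the point where the $W_R$-trajectory issuing from $z\in\cZ$ reaches $\partial B_R$. For $\xi\in\{\xi^-,\xi^+\}$, one has $\widetilde\Theta_R(z)=\xi$ if and only if $\Theta(z)=\xi$.
\item[(iii)] At interior points of $\cZ$ where $\Theta=\xi^\pm$, one has $\ker d\widetilde\Theta_R=\ker d\Theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma_\eta(\xi)$ be the closed cone of vectors making an angle at most $\eta$ with $\xi$. Fix $\eta\in(0,\pi/12)$ so small that the cones $\Gamma_{3\eta}(\xi^\pm)$ meet only at the origin if $\xi^+\ne\xi^-$. By Lemma \ref{far}(i) we can choose $\rho$ such that, for every $z\in\cZ$, the $W$-trajectory issuing from $z$ lies in $\Gamma_\eta(\Theta(z))$ as soon as $|x|\ge\rho$. For each $\xi\in\{\xi^-,\xi^+\}$ we modify $W$ in
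$$
D=\Gamma_{3\eta}(\xi)\cap\{\rho\le|x|\le\rho+1\}.
$$

By Lemma \ref{far}, for $y$ near $D$ and $R$ large, there are unique outgoing states $(y,v(y))$ and $(y,v_R(y))$ with
$$
\Theta(y,v(y))=\xi,\qquad\Theta_R(y,v_R(y))=\xi .
$$
The fields $v$ and $v_R$ are smooth, and $v_R\to v$ in $\mathcal C^1$. By the first variation formula, $-v_R$ is the gradient of the length of the arc from $y$ to $R\xi$. Hence $v$ is curl-free as well. As $D$ is simply connected, we can write $v=\nabla S$ and $v_R=\nabla S_R$, with $S_R\to S$ in $\mathcal C^2(D)$.

Take a smooth function $\beta(|x|)$ equal to $0$ near $|x|=\rho$ and to $1$ near $|x|=\rho+1$. Take also a smooth function $\chi(x/|x|)$ equal to $1$ in $\Gamma_{2\eta}(\xi)$ and vanishing near the boundary of $\Gamma_{3\eta}(\xi)$. In $D$ we set
$$
\psi_R=(1-\beta)S+\beta S_R,\qquad W_R=W+\chi\,\big(|\nabla\psi_R|^2-W\big).
$$
Since $|\nabla S|^2=|\nabla S_R|^2=W$, the difference $W_R-W$ vanishes near $\partial D$ and tends to zero in $\mathcal C^1$. We extend it by zero. This gives (i), and $W_R\ge\nu^2$ for large $R$. It also shows that, for large $R$, \eqref{LJ} holds for $W_R$ with $H/2$ in place of $H$. So every $W_R$-trajectory issuing from $\cZ$ crosses the shell exactly once. Up to $|x|=\rho+1$ it is uniformly close, together with its velocity, to the $W$-trajectory with the same initial state. Observe that in $D\cap\Gamma_{2\eta}(\xi)$ we have $W_R=|\nabla\psi_R|^2$, so that there the integral curves of $\nabla\psi_R$ are $W_R$-trajectories.

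Suppose that $\Theta(z)=\xi$. The $W_R$-trajectory enters the shell with velocity $\nabla S=\nabla\psi_R$ and crosses it inside $\Gamma_{2\eta}(\xi)$. By uniqueness it is an integral curve of $\nabla\psi_R$. It thus leaves the shell with velocity $\nabla S_R$ and reaches $R\xi$.

Conversely, suppose that $\widetilde\Theta_R(z)=\xi$. Since $\widetilde\Theta_R\to\Theta$ uniformly on $\cZ$, for large $R$ the angle between $\Theta(z)$ and $\xi$ is less than $\eta/2$. The crossing therefore takes place in $\Gamma_{2\eta}(\xi)$ again. The trajectory leaves the shell with velocity $v_R=\nabla\psi_R$. Hence it entered with velocity $\nabla\psi_R=v$, and $\Theta(z)=\xi$. This proves (ii).

The flow is a local diffeomorphism from the interior of $\cZ$ to the states over $\partial B_R$, so $\widetilde\Theta_R$ is a submersion there. So is $\Theta$. The kernels in (iii) are thus the tangent spaces to one and the same level set.
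\end{proof}

\begin{corollary}\label{corr}
The $W_R$-trajectories from $R\xi^-$ to $R\xi^+$ which meet $B_K$ are in one-to-one correspondence with the scattering solutions from $\xi^-$ to $\xi^+$ which meet $B_K$. Corresponding curves coincide in $B_K$. The geodesic has nullity zero if and only if the scattering solution is nondegenerate.
\end{corollary}

\begin{proof}
By convexity of $|x|^2$ outside $B_K$, both kinds of curves enter and leave $B_K$ exactly once. Apply Theorem \ref{lens}(ii) to the exit state and to the entry state with reversed velocity. By Theorem \ref{lens}(iii), a variation through trajectories fixes both endpoints to first order if and only if it fixes both asymptotic directions to first order.
\end{proof}

We call \emph{outer geodesics} the remaining geodesics of $W_R|dx|^2$ from $R\xi^-$ to $R\xi^+$, namely those which avoid $B_K$. They can be discarded by looking at their length.

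\begin{lemma}\label{outer}
For fixed $R$, the outer geodesics have bounded length. Assume moreover that $\alpha>1$ or $\xi^+\ne-\xi^-$. If $K$ and then $R$ are chosen large, there is an open interval of numbers $a$ such that:
\begin{itemize}
\item[(i)] every outer geodesic has length less than $a$;
\item[(ii)] the curves from $R\xi^-$ to $R\xi^+$ of length at most $a$ avoid $\overline B_\Xi$; if $\xi^+\ne-\xi^-$, they all lie in a convex set disjoint from $\overline B_\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize an outer geodesic as a trajectory, with $|x|$ minimal at $t=0$. Then
\begin{equation}\label{growth}
K^2+Ht^2/2\le|x(t)|^2\le R^2 .
\end{equation}
Its duration $T$ is thus bounded, and so is its length. Below, $C$ is independent of $K$ and $R$, and $o(1)$ refers to $R\to\infty$.

Let $\kappa=|\xi^+-\xi^-|<2$, and fix $\kappa'\in(\kappa,2)$. By \eqref{growth} and Theorem \ref{lens}(i), both $\int|\nabla W_R|\,dt$ and $\max|\dot x|^2-\nu^2$ are at most $\delta=CK^{-\alpha}+o(1)$. Hence $\kappa R\ge(\nu-\delta)T$, and the length is at most $\kappa R(\nu^2+\delta)/(\nu-\delta)$. For small $\delta$, (i) holds for $a$ near $\nu\kappa'R$. Since $W_R\ge\nu^2$, curves of length at most $a$ lie in the ellipsoid
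$$
|x-R\xi^-|+|x-R\xi^+|\le a/\nu ,
$$
which misses $\overline B_\Xi$ when $R$ is large.

Let now $\xi^+=-\xi^-$ and $\alpha>1$. Integrating by parts and using \eqref{growth},
$$
\int|\dot x|^2dt=\big[x\cdot\dot x\big]-\frac12\int x\cdot\nabla W_R\,dt\le2\nu R+CK^{1-\alpha}+o(1).
$$
There is $\delta_0>0$, independent of $K$ and $R$, such that $\sqrt W\ge\nu+2\delta_0$ in $B_{\Xi+1}$. A curve from $R\xi^-$ to $R\xi^+$ which meets $\overline B_\Xi$ has Euclidean length at least $2R$, of which at least $1$ lies in $B_{\Xi+1}$. Its length is therefore at least $2\nu R+2\delta_0$. It suffices to take $K$ large and $a$ near $2\nu R+\delta_0$.
\end{proof}

From now on $K$ and $R$ are fixed so that all the above statements hold.

\section{Counting entire solutions}\label{sec3}

\subsection{The case $\alpha>1$}\label{sub31}
Choose a smooth function $\varphi:(0,\infty)\to(0,\infty)$ such that $\varphi(r)=r^{-\alpha}$ for $r\ge1$, $r^2\varphi(r)$ is constant for $r\le1/2$, and
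\begin{equation}\label{phi}
\alpha\le-\frac{r\varphi'(r)}{\varphi(r)}\le2 .
\end{equation}
For small $\ve>0$, let $W_{R,\ve}\ge W_R$ be obtained from $W_R$ by replacing, in each ball $B_\ve(c_i)$, the term $|x-c_i|^{-\alpha}$ with $\ve^{-\alpha}\varphi(|x-c_i|/\ve)$. The metric $W_{R,\ve}|dx|^2$ is complete on $\R^3\setminus\Sigma$. Let $\cP$ be the corresponding space of paths from $R\xi^-$ to $R\xi^+$.

By Proposition \ref{tanaka} we can fix $\ve$ so that the critical points of index at most $k_\alpha$ avoid the closed balls $\overline B_\ve(c_i)$. Let $a$ be a regular level as in Lemma \ref{outer}. By Corollary \ref{corr}, the critical points of level greater than $a$ and index at most $k_\alpha$ correspond to distinct scattering solutions. The same is true of all critical points close to them.

Since $\R^3\setminus\Sigma$ is homotopy equivalent to a wedge of $N$ two-spheres, $\dim\Ho_k(\cP)=N^k$. By Lemma \ref{outer}(ii), the inclusion $\cP^a\to\cP$ factors through a space homotopy equivalent to $\Omega\Sp^2$, whose Betti numbers equal one. If $\xi^+\ne-\xi^-$, it factors through a contractible space. Hence, for $1\le k\le k_\alpha$ and all large $b$,
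\begin{equation}\label{betti}
\dim\Ho_k(\cP^b,\cP^a)\ge
\begin{cases}N^k&\text{if }\xi^+\ne-\xi^-,\\ N^k-1&\text{if }\xi^+=-\xi^-.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorems \ref{th1}(iii) and \ref{th2}(ii)]
For the first statement we may assume that the scattering solutions are finitely many. Then (M2) applies. By \eqref{betti}, for each $k=1,\dots,k_\alpha$ there is a scattering solution whose geodesic has $C_k\ne0$. A geodesic with fixed ends in a three-manifold has nullity at most two, so these $k_\alpha$ solutions are distinct.

For almost every pair, $\xi^+\ne-\xi^-$ and all scattering solutions are nondegenerate. Then (M2) and \eqref{betti} give at least $N^k$ of them whose geodesic has index $k$, for each $k=1,\dots,k_\alpha$.
\end{proof}

\subsection{The Newtonian case}\label{sub32}
Let $\alpha=1$. We first recall the regularization of \cite{BN}, in the form we need. The Hopf map
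$$
h:\C^2\to\R\times\C=\R^3,\qquad h(q)=(|q_1|^2-|q_2|^2,\,2q_1\bar q_2),
$$
is the quotient by the action of $\Sp^1\subset\C$. It satisfies $|h(q)|=|q|^2$, and $|dh(q)\zeta|=2|q||\zeta|$ for $\zeta\perp iq$. The small spheres around the centres form a basis of the second integral homology of $\R^3\setminus\Sigma$. So there is a principal circle bundle over $\R^3\setminus\Sigma$ which, near each $c_i$, is given by $q\mapsto c_i+h(q)$. Adding the points $q=0$, denoted by $\hat c_i$, we obtain a smooth four-manifold $M$ with a circle action and a proper quotient map $\pi:M\to\R^3$.

Near $\hat c_i$ consider the metric
\begin{equation}\label{KS}
4|q|^2\,W(c_i+h(q))\,|dq|^2=\big(8m_i+O(|q|^2)\big)|dq|^2 .
\end{equation}
It is analytic and invariant, and it makes $\pi$ a Riemannian submersion onto $W|dx|^2$ for $q\neq0$. Extend its connection and its metric on the fibres by a partition of unity. This gives a complete invariant metric on $M$ for which $\pi$ is a Riemannian submersion onto $W_R|dx|^2$ away from the $\hat c_i$.

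Let $X$ be the Killing field of the action. The quantity $\langle\dot\gamma,X\rangle$ is constant along geodesics, and a geodesic is \emph{horizontal} if it vanishes. Away from the $\hat c_i$, horizontal geodesics are precisely the horizontal lifts of the geodesics of $W_R|dx|^2$. Every geodesic through $\hat c_i$ is horizontal.

Fix $p\in\pi^{-1}(R\xi^-)$, and let $\cP$ be the space of paths from $p$ to the circle $F=\pi^{-1}(R\xi^+)$. The critical points are the horizontal geodesics in $\cP$. Those which avoid the $\hat c_i$ correspond bijectively to their projections. Nullities are preserved, since both count the first-order variations of the horizontal initial velocity which fix the projected endpoint. The other critical points will be called \emph{collision geodesics}.

\claim{1} \emph{collision geodesics exist only if $\xi^+=\xi^-$, and they satisfy}
\begin{equation}\label{refl}
\gamma(1/2)\in\{\hat c_1,\dots,\hat c_N\},\qquad\gamma(1-s)=(-1)\cdot\gamma(s).
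\end{equation}
Indeed, the isometry $-1\in\Sp^1$ has differential $-\mathrm{Id}$ at $\hat c_i$. If $\gamma(s_0)=\hat c_i$, the extended geodesic therefore satisfies $\gamma(s_0+s)=(-1)\cdot\gamma(s_0-s)$. By convexity of $|x|^2$ outside $B_K$, its projection meets $\partial B_R$ only at $s=0$ and $s=1$. Thus $s_0=1/2$, and the two endpoints have the same projection.

\claim{2} \emph{$M$ is homotopy equivalent to a wedge of $N-1$ two-spheres.}

Cover $\R^3$ by $N$ parallel open slabs, the first and the last being half-spaces. We arrange that each contains exactly one centre, that only consecutive ones overlap, and that the overlaps contain no centre. The preimage of a slab is contractible, as one sees by lifting horizontally the radial contraction onto its centre. The preimage of an overlap is homotopy equivalent to a circle. So $M$ is homotopy equivalent to a chain of $N-1$ suspended circles.

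\claim{3} \emph{for $k\ge1$, $\dim\Ho_k(\cP)=N(N-1)^{k-1}$, and $\Ho_k(\cP^b)\to\Ho_k(\cP)$ is onto if $b\ge C_0k$, with $C_0$ independent of $k$.}

Since $M$ is simply connected, there is a smooth family of paths $\tau_f$ from $p$ to $f\in F$. Concatenation with $\tau_f$ defines a map $\Omega M\times F\to\cP$. It is a homotopy equivalence on each fibre over $F$, hence a homotopy equivalence. By Claim 2,
$$\dim\Ho_k(\cP)=(N-1)^k+(N-1)^{k-1}.$$
A basis is represented by concatenations of at most $k+1$ paths, taken from finitely many fixed compact families. Giving equal time to each of them yields levels $O(k)$.

\begin{proof}[Proof of Theorems \ref{th1}(i) and \ref{th2}(i)]
Let $\xi^+\ne\xi^-$. By Claim 3 and (M1), the critical points have unbounded lengths. None of them is a collision geodesic, by Claim 1, and the outer ones have bounded length. Corollary \ref{corr} then gives infinitely many scattering solutions.

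Assume now that $\xi^+\ne\pm\xi^-$ and that all scattering solutions are nondegenerate. We may suppose that $K>r$. Let $a$ be a regular level as in Lemma \ref{outer}. The paths of $\cP^a$ lie over a convex set which contains no centre. The preimage of this set deformation retracts onto $F$, so the paths from $p$ to $F$ within it form a contractible space. Hence $\Ho_k(\cP^a)\to\Ho_k(\cP)$ vanishes for $k\ge1$. Choose a regular level $b\ge a+C_0k$ with $b\le a+C_0k+1$. By Claim 3,
$$\dim\Ho_k(\cP^b,\cP^a)\ge N(N-1)^{k-1}.$$
By (M2) there are at least this many critical points with level in $(a,b)$. Since $|\dot x|^2\ge\nu^2$, the corresponding solutions spend a time at most $b/\nu^2$ in $B_K$.
\end{proof}

\subsection{Backscattering}\label{sub33}
We keep the setting of Subsection \ref{sub32}, with $\xi^+=\xi^-=\xi$, so that $p\in F$. For $\gamma\in\cP$ write $\gamma(1)=\lambda\cdot p$ with $\lambda\in\Sp^1$, and define
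$$
(\sigma\gamma)(s)=\lambda^{-1}\cdot\gamma(1-s).
$$
This is a smooth involution of $\cP$ which preserves $\mathcal E$. By \eqref{refl} it fixes every collision geodesic. For a $\sigma$-invariant pair of spaces, let $\Ho^\flat_{2k}$ be the subspace of $\Ho_{2k}$ on which $\sigma$ acts as $(-1)^k$.

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Let $\cN$ be the set of Proposition \ref{small}, and let $\xi\notin\cN$.

We first check that $\Ho^\flat_{2k}(\cP)\ne0$ for every $k\geq1$. By the proof of Claim 3, the fibre $\Omega M=\{\lambda=1\}$ injects into $\cP$ in homology. On it, $\sigma$ is the reversal of loops. Reversal acts as $-1$ on $\Ho_1(\Omega M)$ and reverses the order of concatenations. Let $\omega$ be one of the $N-1\ge1$ generators of the algebra $\Ho_*(\Omega M)$. Then $\omega^{2k}\ne0$. Taking into account the sign of the permutation which reverses $2k$ classes of degree one, we find
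$$
\sigma_*\omega^{2k}=(-1)^{k(2k-1)}(-\omega)^{2k}=(-1)^k\omega^{2k}.
$$

Suppose now that there are only finitely many scattering solutions from $\xi$ to $\xi$. By Corollary \ref{corr} and Lemma \ref{outer}, above some regular level $a$ all critical points are collision geodesics. By Proposition \ref{sign} they are isolated, and $\sigma$ acts on their groups $C_{2k}$ as $(-1)^{k+1}$. The isomorphism in (M2) commutes with $\sigma$, and taking an eigenspace of an involution preserves exact sequences. Crossing the critical levels one at a time, we get $\Ho^\flat_{2k}(\cP^b,\cP^a)=0$ for all regular $b>a$. Hence $\Ho^\flat_{2k}(\cP,\cP^a)=0$, and so $\Ho^\flat_{2k}(\cP^a)\ne0$, for every $k$. This contradicts (M1).
\end{proof}

\subsection{Small energies}

\begin{proof}[Proof of Theorem \ref{th3}]
The scaling $x(t)=H^{-1/\alpha}\tilde x(H^{1/2+1/\alpha}t)$ leads to the problem with energy $1$ and centres $H^{1/\alpha}c_i$. For $H=0$ this is the one-centre problem with potential $V_0(r)=\sum_im_i/(\alpha r^\alpha)$. Its scattering solutions are parametrized by a frame in $SO(3)$ and by $\tau=V_0(r_0)/(1+V_0(r_0))\in(0,1)$, where $r_0$ is the pericentre distance. The polar angle they sweep is
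$$
\Delta(\tau)=2\int_0^1\frac{du}{\sqrt{1-u^2-\tau(1-u^\alpha)}} .
$$
We have $\Delta'>0$, $\Delta(0^+)=\pi$ and $\Delta(1^-)=2\pi/(2-\alpha)\ge2\pi$. If $\vartheta\in(0,\pi)$ is the angle between $\xi^-$ and $\xi^+$, the equation $\Delta(\tau)=2\pi-\vartheta$ thus yields a solution from $\xi^-$ to $\xi^+$. It is nondegenerate, because $\Delta'>0$ and $SO(3)$ acts freely on pairs of non-parallel directions.

The fixed point in the proof of Lemma \ref{far} depends holomorphically on the centres as well. By the implicit function theorem, this solution persists as a nondegenerate one for small $H>0$. Scaling back gives $\min|x|\ge cH^{-1/\alpha}$.

For $\alpha=1$, further solutions are given by Theorem \ref{th1}(i). For $\alpha>1$, if this nondegenerate solution were the only one, (M2) and \eqref{betti} with $k=1$ would give $N\le1$.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
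\renewcommand{\thetheorem}{A.\arabic{theorem}}

Here we prove the three statements on collisions used in Section \ref{sec3}. The first one, in the setting of Subsection \ref{sub31}, is a variant of Tanaka's blow-up argument \cite{Tan}.

\begin{proposition}\label{tanaka}
Let $\alpha\in(1,2)$. If $\ve$ is small, every geodesic of $W_{R,\ve}|dx|^2$ from $R\xi^-$ to $R\xi^+$ which meets some $\overline B_\ve(c_i)$ has index greater than $k_\alpha$.
\end{proposition}

\begin{proof}
Otherwise there are an index $i$, a sequence $\ve_n\to0$, and geodesics $x_n$ of index at most $k_\alpha$ with $\delta_n=\min|x_n-c_i|\le\ve_n$. We may assume that $\delta_n/\ve_n\to d\in[0,1]$. Put $x=c_i+\delta_ny$ and rescale the metric by a suitable constant. It then converges in $\mathcal C^\infty_{\rm loc}(\R^3\setminus\{0\})$ to $U(|y|)|dy|^2$, where $U(r)=\varphi(dr)/\varphi(d)$ if $d>0$, and $U(r)=r^{-2}$ if $d=0$. By \eqref{phi}, $r^2U(r)$ is nondecreasing and
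$$
1\le r^2U(r)\le r^{2-\alpha}\qquad\text{for }r\ge1 .
$$
The limit metric is complete, and the rescaled endpoints go to infinity. So a subsequence of the rescaled geodesics converges to an entire geodesic $y$ with $\min|y|=1$, which lies in a plane through the origin.

If $(r^2U)'(1)=0$, then $y$ is a circle run through infinitely many times. Otherwise, by Clairaut's relation, it sweeps the polar angle
$$
2\int_1^\infty\frac{dr}{r\sqrt{r^2U(r)-1}}\ge2\int_1^\infty\frac{dr}{r\sqrt{r^{2-\alpha}-1}}=\frac{2\pi}{2-\alpha}>(k_\alpha+1)\pi .
$$
In both cases some compact arc of $y$ sweeps an angle greater than $(k_\alpha+1)\pi$. Rotate this arc about the line through the origin and its initial point. We obtain a Jacobi field which vanishes each time the polar angle increases by $\pi$. By the Morse index theorem, the arc has index at least $k_\alpha+1$. For large $n$ the same holds for a subarc of $x_n$, hence for $x_n$, a contradiction.
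\end{proof}

From now on $\alpha=1$, and we use the coordinates $q\in\C^2$ of \eqref{KS} near $\hat c_i$. Let $u\in\C^2$ be a unit vector and let $w$ be a small vector orthogonal to $\C u$. The geodesic starting at $q=w$ in the direction $u$ is horizontal. A vector $u$ based at $q$ is horizontal if and only if $q\perp iu$, and at $q=0$ the geodesic moves along $\R u$. Therefore the pairs $(u,w)$, modulo $\Sp^1$, parametrize a four-dimensional local section of the horizontal geodesic flow modulo $\Sp^1$.

If the projected geodesic leaves $B_K$, let $z(u,w)$ be its exit state and put
$$
G(u,w)=\Theta(z(u,w)).
$$
This is the asymptotic direction of a solution of \eqref{main}, so it does not depend on $K$, on the lens, or on the extension of the metric \eqref{KS}. The map $G$ is analytic. It is a submersion, because $z$ is a local diffeomorphism from the section to $\cZ$.

For $w=0$ the projected geodesic depends only on $\theta=h(u)\in\Sp^2$. We obtain an analytic map $g_i(\theta)=G(u,0)$, defined on the open set $\cU_i\subset\Sp^2$ of those $\theta$ for which the geodesic leaves $B_K$. We call $\theta\in\cU_i$ \emph{flat} if $\partial_wG(u,0)=0$.

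\begin{proposition}\label{small}
Let $\cN$ be the union, over $i=1,\dots,N$, of the critical values of $g_i$ and of the images under $g_i$ of the flat points. Then $\cN$ has Hausdorff dimension at most one.
\end{proposition}

\begin{proof}
For a smooth map between surfaces, the set of critical values has Hausdorff dimension at most one \cite[3.4.3]{Fed}. The flat points are the zeros of the analytic function $\|\partial_wG\|^2$ (Hilbert--Schmidt norm). So it suffices to show that no connected component $\cU$ of $\cU_i$ consists entirely of flat points.

Suppose that $\cU$ does. Since $G$ is a submersion, $g_i$ is then a local diffeomorphism on $\cU$. Let $\ell(\theta)$ be the length of the geodesic from $\hat c_i$ up to the exit state $z(\theta)=(y,v)$. By the first variation formula, $d\ell$ is the pull-back of the form $v\cdot dy$ on $\cZ$. The sets $\{\theta\in\cU:\ell(\theta)\le b\}$ are compact, because a limit of geodesics which reach $\pi^{-1}(\partial B_K)$ within length $b$ has the same property.

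For $z\in\cZ$ and large $r$, let $\Phi_r(z)$ be the length of the $W$-trajectory from $z$ to $\partial B_r$. By the first variation formula and Lemma \ref{far}(i), as linear forms on $\cZ$,
$$
|d\Phi_r+v\cdot dy|=|r\,\dot x\cdot d\Theta_r|\le|x\wedge\dot x|\,|d\Theta_r|\le C|d\Theta_r| ,
$$
with $C$ independent of $r$. In particular, the oscillation of $\Phi_r$ on $\cZ$ is bounded uniformly in $r$. Integrate this inequality along $z(\theta(s))$, where $\theta:[0,1]\to\cU$ is a smooth curve, and let $r\to\infty$. We get
$$
|\ell(\theta(1))-\ell(\theta(0))|\le C+C\int_0^1\Big|\frac{d}{ds}g_i(\theta(s))\Big|\,ds .
$$

Give $\cU$ the pull-back by $g_i$ of the round metric. The last inequality shows that bounded subsets of $\cU$ are relatively compact, so $\cU$ is complete. The local isometry $g_i:\cU\to\Sp^2$ is therefore a covering, hence a diffeomorphism. Thus $\cU$ is compact, so $\cU=\Sp^2$ and $\ell$ is bounded. It follows that the geodesics of $M$ from $\hat c_i$ to a fixed point over $\partial B_K$ have bounded length. This contradicts (M1), since $\Ho_*(\Omega M)$ is infinite-dimensional for $N\ge2$.
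\end{proof}

\begin{proposition}\label{sign}
In the setting of Subsection \ref{sub33}, let $\xi\notin\cN$. Then each collision geodesic is isolated among the collision geodesics. If such a geodesic $\gamma$ is an isolated critical point, then $\sigma$ acts on $C_{2k}(\gamma)$ as $(-1)^{k+1}$, for every $k$.
\end{proposition}

\begin{proof}
Let $\gamma(1/2)=\hat c_i$, let $u$ be the direction of $\dot\gamma(1/2)$, and let $\theta=h(u)$. The geodesic is determined by $i$ and $\theta$, and $g_i(\theta)=\xi$ by Theorem \ref{lens}(ii). Since $\xi$ is a regular value of $g_i$, the first assertion follows. We prove the second in three steps.

\smallbreak\noindent
\underline{Step 1:} \emph{splitting the Hessian.}
We may regard $\cP$ as the space of paths with both ends on $F$, modulo the free action of $\Sp^1$. Then $\sigma$ is induced by the map which sends a path $\beta$ to $s\mapsto(-1)\cdot\beta(1-s)$, and this map fixes $\gamma$. Vector fields tangent to $\gamma$ contribute a positive definite summand to the Hessian, so we only consider normal fields.

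A field which is even or odd under the involution is determined by its restriction to $[1/2,1]$. Since $-1$ has differential $-\mathrm{Id}$ at $\hat c_i$, even fields vanish at $s=1/2$, while odd fields are free there. Let $\cV$ be the space of normal $H^1$ fields along $\gamma|_{[1/2,1]}$ which are tangent to $F$ at $s=1$. Let $\cV_0\subset\cV$ be the subspace, of codimension three, of those vanishing at $s=1/2$. Let $Q$ be the index form on $\cV$, including the boundary term due to $F$. The field $X\circ\gamma$, which we simply write $X$, is even. Up to a positive factor, the Hessian is therefore $Q$ on $\cV_0/\R X$ in the even directions, and $Q$ on $\cV$ in the odd directions.

\smallbreak\noindent
\underline{Step 2:} \emph{kernels and indices.}
Let $\mathcal J\subset\cV$ be the space of Jacobi fields satisfying the natural boundary condition at $s=1$. That condition says that the variation remains horizontal to first order. We have $X\in\mathcal J$, and
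\begin{equation}\label{QJ}
Q(J,\zeta)=-\langle J'(1/2),\zeta(1/2)\rangle\qquad\text{for }J\in\mathcal J,\ \zeta\in\cV .
\end{equation}
The kernel of $Q|_{\cV_0}$ consists of the $J\in\mathcal J$ with $J(1/2)=0$. The kernel of $Q$ consists of those with $J'(1/2)=0$.

The Christoffel symbols of \eqref{KS} vanish at $q=0$. The normal Jacobi fields which preserve horizontality are thus those given by variations $(\delta u,\delta w)$ of $(u,0)$, with $J(1/2)=\delta w$ and $J'(1/2)$ a fixed nonzero multiple of $\delta u$. Such a field is tangent to $F$ at $s=1$ if and only if the variation fixes, to first order, the point where the projection meets $\partial B_R$. By Theorem \ref{lens}(iii), this means that $dG(\delta u,\delta w)=0$.

Since $\theta$ is a regular point of $g_i$, the kernel of $Q|_{\cV_0}$ is $\R X$. Since $\theta$ is not flat and $\delta w$ ranges over a plane, the kernel of $Q$ has dimension $n\le1$.

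Let $\cV_1$ be a closed complement of $\R X$ in $\cV_0$. The form $Q|_{\cV_1}$ is nondegenerate; call $j$ its index. The $Q$-orthogonal complement of $\cV_1$ in $\cV$ has dimension four and contains $X$. By \eqref{QJ}, $Q(X,X)=0$. On the other hand, $X$ is not in the kernel of $Q$, because $X'(1/2)=i\dot\gamma(1/2)\ne0$. So $Q$ takes both signs on this four-dimensional space. Its index $m$ there satisfies
$$
1\le m\le m+n\le3 .
$$
In conclusion, the Hessian at $\gamma$ has $j$ even and $j+m$ odd negative directions. Its kernel is odd and has dimension $n\le1$.

\smallbreak\noindent
\underline{Step 3:} \emph{the critical groups.}
Apply (M3) equivariantly. If $n=1$, then $f$ is an even function of one variable with an isolated critical point at $0$, which is thus a strict minimum or a strict maximum. Put $m'=m+1$ in the case of a maximum, and $m'=m$ in all other cases, including $n=0$. Then $m'\in\{1,2,3\}$. The homology $C_*(\gamma)$ is one-dimensional, and is generated by a disc of dimension $2j+m'$ on which $\sigma$ acts linearly with $j+m'$ eigenvalues $-1$. If $2j+m'=2k$, then necessarily $m'=2$ and $j=k-1$. Hence $\sigma$ acts as $(-1)^{j+m'}=(-1)^{k+1}$.
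\end{proof}

\end{document}
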